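\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\later}{{\blacktriangleright}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Tr}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\bang}{{!}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}

\begin{document}

\title[From guarded recursive terms to guarded recursive types]{From guarded recursive terms to guarded recursive types:\\ guarded domain theory without a well-founded basis}
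\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Grothendieck topos with a left exact later modality $\later$ models guarded recursive dependent types as soon as it models guarded recursive terms, and that both properties are equivalent to L\"ob's rule for subterminal objects. Birkedal, M{\o}gelberg, Schwinghammer and St{\o}vring obtained recursive types for a particular modality on sheaves over a complete Heyting algebra with a well-founded basis. More generally, let $\E$ be cartesian closed with colimits of chains, and let $\later$ preserve finite products. We prove that guarded domain equations are solvable in all complete $\E$-enriched categories if and only if some transfinite iterate of $\later$ takes $0$ to $1$. The functor defining the equation need only be contractive on each hom-object separately. These results come from an existence theorem that assumes no exactness of $\later$. We also determine the operators on truth values that arise from sheaf models, and show by counterexamples that our cocompleteness and smallness hypotheses cannot be dropped.
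\end{abstract}

\maketitle

\section{Introduction}

Guarded recursion is used at two levels in the semantics of programming languages. At the level of terms it gives each map $\later X\to X$ a unique fixed point. At the level of types it solves domain equations $X\cong F(X,X)$ in which the unknown is guarded by $\later$, such as those that describe the worlds of a model of higher-order store.

Birkedal, M{\o}gelberg, Schwinghammer and St{\o}vring~\cite{BMSS} axiomatised the two levels separately. Their main result~\cite[Theorems~8.5 and~8.6]{BMSS} concerns the topos $\Sh(A)$ of sheaves on a complete Heyting algebra with a well-founded basis, and a modality defined from that basis. It states that locally contractive endofunctors of complete $\Sh(A)$-enriched categories have fixed points, and hence that $\Sh(A)$ models guarded recursive dependent types.

In this paper we replace the well-founded basis by a condition on the modality that is necessary as well as sufficient. The condition holds in every Grothendieck topos that models guarded recursive terms. For such toposes, therefore, the axiom for types follows from the axiom for terms.

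We first outline the argument, then compare it with earlier work, and finally list the results.

\subsection{Overview of technical development}

Consider the topos of trees $\Tr$, the category of presheaves on $\omega$. The object $\later^n0$ is the truth value that holds at the first $n$ stages, and the colimit of these objects is $1$. Thus the step indices can be recovered from the modality. In a general category $\E$ we take the initial chain
\[
0\longrightarrow\later0\longrightarrow\later\later0\longrightarrow\cdots\longrightarrow W_\alpha\longrightarrow\cdots
\]
as a substitute for step indices.

Let $F$ be a locally contractive endofunctor of an $\E$-enriched category $\CC$, and let $X_\alpha$ be the objects of its final chain $1\leftarrow F1\leftarrow\cdots$. For every algebra $FZ\to Z$ we construct morphisms $W_\alpha\to\CC(X_\alpha,Z)$. If some $W_\kappa$ has a suitable global element, then evaluation at this element gives a homomorphism $X_\kappa\to Z$, naturally in the algebra. From these homomorphisms we obtain an initial algebra as a retract of $X_\kappa$. The construction maps out of colimits in $\E$, so it needs no compatibility between limits in $\CC$ and the enrichment.

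When $\E$ is cartesian closed and $\later$ preserves finite products, the $W_\alpha$ are subterminal. If there is only a set of subterminal objects, the chain stabilises, and L\"ob's rule forces it to stabilise at $1$. This supplies the global element. Subterminality also lets us weaken local contractiveness: the coherence that the construction needs holds automatically for $F^2$.

\subsection{Related work}

Di Gianantonio and Miculan~\cite{DM} constructed fixed points of terms in sheaves over spaces with a well-founded basis, and \cite{BMSS} added recursive types. The conference version~\cite{BMSSconf} used the weak notion of contractive functor that we use, for the topos of trees. The notion was strengthened in the passage to general sheaf models~\cite[Remarks~2.13 and~8.20]{BMSS}. We show that the weak notion suffices throughout.

Theorem~8.6 of~\cite{BMSS} assumes only ordinary limits, but its proof computes them pointwise in the hom-objects. Example~\ref{ex:limits} shows that the intermediate Theorem~8.21 of that paper can fail for ordinary limits. Our proof establishes Theorem~8.6 as stated.

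Spies et al.~\cite{Spies} solve a class of domain equations for transfinite step-indexing. Stepanenko and Timany~\cite{ST} give a mechanised solution for categories enriched in presheaves over ordinals. Both work with a given well-order of indices. Birkedal and M{\o}gelberg~\cite{BM} obtain recursive types as fixed points of terms on a universe. This requires a universe, and a map on it that represents the functor; we assume neither.

Palombi and Sterling~\cite{PS} construct fixed points of terms for well-founded bases over an arbitrary base topos with a natural numbers object, and show that their axioms are stable under presheaves and localisation. L\"ob principles and fixed points of terms in toposes are also studied in~\cite{EJP,Litak}, and Milius and Litak~\cite{ML} study fixed points of terms for arbitrary pointed endofunctors. Our contribution is the passage from terms to types, and we claim no novelty for the connection between L\"ob's rule and terms.

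Several ingredients come from domain theory. The chains are Ad\'amek's~\cite{Adamek}. Existence theorems for specific enrichments go back to Smyth and Plotkin~\cite{SP}; see~\cite{AMM} for a recent order-enriched treatment and~\cite{BST} for ultrametric spaces. Our global element of $W_\kappa$ is an analogue of the distinguished point of a fixpoint object in the sense of Crole and Pitts~\cite{CP}. Simpson~\cite{SimK} used fixpoint objects to identify initial algebras with final coalgebras, and indexing approximations by the initial algebra of lifting is a standard device of synthetic domain theory~\cite{Sim}. Passing from $F^2$ to $F$, and from covariant to mixed-variance functors, follows Freyd~\cite{Freyd}.

\subsection{Summary of contributions}

We
\begin{itemize}
\item prove an existence theorem for recursive types that assumes no exactness of $\later$ (Theorem~\ref{thm:general});
\item characterise the cartesian bases over which every complete enriched category is contractively complete, and show that weak contractiveness then suffices (Theorem~\ref{thm:char});
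\item deduce that terms give dependent types in every Grothendieck topos (Theorem~\ref{thm:topos});
\item determine the operators on an arbitrary complete Heyting algebra $A$ that are induced by models on $\Sh(A)$ (Theorem~\ref{thm:frames});
\item show that terms do not give types in all elementary toposes, nor in all complete and cocomplete cartesian closed categories (Section~\ref{sec:counter}).
\end{itemize}

\section{Contractive functors}

We work in classical set theory with choice. A \emph{chain} is a diagram indexed by an ordinal or, when we speak of limits, by the opposite of an ordinal. The empty chain is included.

\subsection{Bases}

\begin{defi}
A \emph{base} is a category $\E$ with finite products and colimits of chains, together with a functor $\later\colon\E\to\E$ and a natural transformation $\nxt\colon\id\to\later$. The base
\begin{itemize}
\item is \emph{cartesian} if $\E$ is cartesian closed and $\later$ preserves finite products;
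\item \emph{has guarded fixed points} if for each $f\colon\later X\to X$ there is exactly one $h\colon1\to X$ with $f\circ\nxt\circ h=h$;
\item \emph{satisfies L\"ob's rule} if every subterminal $U$ that admits a morphism $\later U\to U$ is terminal.
\end{itemize}
\end{defi}

The \emph{initial chain} of a base has objects $W_\alpha$ and connecting maps $i_{\alpha,\beta}\colon W_\alpha\to W_\beta$ for ordinals $\alpha\le\beta$. It is determined by
\[
W_0=0,\qquad W_{\alpha+1}=\later W_\alpha,\qquad i_{\alpha+1,\beta+1}=\later i_{\alpha,\beta},
\]
and by the requirement that $(i_{\alpha,\lambda})_{\alpha<\lambda}$ be a colimit cocone for each limit ordinal $\lambda$. The \emph{height} of the base is the least $\kappa$ for which $W_\kappa$ is terminal, if there is one.

\begin{exa}\label{ex:ordinal}
On presheaves over an ordinal $\kappa$ put $\later X(\beta)=\lim_{\gamma<\beta}X(\gamma)$. Then $W_\alpha(\beta)$ is a singleton for $\beta<\alpha$ and is empty otherwise, so the height is $\kappa$. For $\kappa=\omega$ this is the topos of trees $\Tr$, with stages numbered from $0$.
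\end{exa}

\begin{lem}\label{lem:subterminal}
In a cartesian base, $\later$ preserves subterminal objects and every $W_\alpha$ is subterminal.
\end{lem}

\begin{proof}
An object $U$ is subterminal iff the two projections $U\times U\to U$ agree. This gives the first claim, and the successor step of an induction proving the second. Suppose $\lambda$ is zero or a limit. By cartesian closure, $W_\lambda\times W_\lambda$ is the colimit of the $W_\alpha\times W_\beta$ for $\alpha,\beta<\lambda$. On $W_\alpha\times W_\beta$ both projections factor through $i_{\gamma,\lambda}$, where $\gamma=\max(\alpha,\beta)$. They agree there because $W_\gamma$ is subterminal.
\end{proof}

\subsection{Witnesses of contractiveness}

Let $\CC$ be an $\E$-enriched category, with hom-objects $\CC(X,Y)$. Its \emph{externalisation} $\CC_0$ has as morphisms $u\colon X\to Y$ the global elements $\name u\colon1\to\CC(X,Y)$. Limits, colimits, algebras and isomorphisms in $\CC$ always mean ordinary ones in $\CC_0$. Given $x\colon W\to\CC(X,Y)$ in $\E$ and morphisms $u\colon X'\to X$ and $v\colon Y\to Y'$ in $\CC_0$, we write
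\[
v\cdot x\cdot u=\CC(u,v)\circ x\colon W\to\CC(X',Y').
\]
This action commutes with precomposition in $\E$. A \emph{fixed point} of an endofunctor $F$ is an object $D$ with $FD\cong D$.

\begin{defi}
Let $F\colon\CC\to\CC'$ be an enriched functor. A \emph{witness} for $F$ is a family of morphisms $G_{X,Y}\colon\later\CC(X,Y)\to\CC'(FX,FY)$ such that $G_{X,Y}\circ\nxt=F_{X,Y}$. We call $F$ \emph{weakly contractive} if it has a witness.
\end{defi}

Given a witness and $x\colon W\to\CC(X,Y)$, put $x^\sharp=G_{X,Y}\circ\later x$. Functoriality of $\later$ and naturality of $\nxt$ give
\begin{equation}\label{eq:sharp}
(x\circ w)^\sharp=x^\sharp\circ\later w,\qquad x^\sharp\circ\nxt_W=F_{X,Y}\circ x.
\end{equation}

\begin{defi}
A witness is \emph{coherent} if
\begin{equation}\label{eq:coherent}
(v\cdot x\cdot u)^\sharp=Fv\cdot x^\sharp\cdot Fu
\end{equation}
for all $u$ and $v$, and all $x$ whose domain is one of the $W_\alpha$.
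\end{defi}

A witness that is natural in $X,Y\in\CC_0$ is coherent.

We recall the terminology of~\cite{BMSS}. If $\later$ preserves finite products, then applying it to the hom-objects of $\CC$ gives an enriched category ${}_{\later}\CC$. A functor is \emph{locally contractive} if it has a witness that forms an enriched functor on ${}_{\later}\CC$. Such a witness is natural, since composition with $\nxt\circ\name u$ and $\nxt\circ\name v$ in ${}_{\later}\CC$ is $\later\CC(u,v)$. The category $\CC$ is \emph{contractively complete} if all its locally contractive endofunctors have fixed points.

A \emph{model of guarded recursive terms} is a category with finite products and a pointed endofunctor $\later$ that preserves finite limits and has guarded fixed points. It is a \emph{model of guarded recursive types} if, in addition, it is cartesian closed and is contractively complete as a category enriched in itself. It is a \emph{model of guarded recursive dependent types} if it is locally cartesian closed and all its slices are models of guarded recursive types. Here the modality $\later_I$ on $\E/I$ sends $q\colon Y\to I$ to the pullback of $\later q$ along $\nxt_I$.

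\begin{exa}
Weak contractiveness is strictly weaker than local contractiveness, already on $\Tr$. Let $H\colon\Set\to\Set$ send $\emptyset$ to $2$ and every other set to $1$. Let $FX$ be the constant presheaf on $H(X(0))$. Then $F$ is enriched. Since $H$ identifies parallel maps and has nonempty values, each $F_{X,Y}$ factors through $1$, so $F$ is weakly contractive. On the other hand, every hom-object of ${}_{\later}\Tr$ is a singleton at stage $0$. A locally contractive functor therefore sends each morphism to one that is bijective at stage $0$, and $F$ does not do this for $0\to1$.
\end{exa}

The next lemma is~\cite[Lemma~7.6]{BMSS}, whose proof uses only weak contractiveness.

\begin{lem}\label{lem:unique}
Suppose the base has guarded fixed points and $F\colon\CC\to\CC$ is weakly contractive. Every isomorphism $t\colon FD\to D$ is an initial algebra, and its inverse is a final coalgebra. In particular, any two fixed points of $F$ are isomorphic.
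\end{lem}

\begin{proof}
The homomorphisms from $t$ to $z\colon FZ\to Z$ are the guarded fixed points of the map $z\cdot G_{D,Z}\cdot t^{-1}\colon\later\CC(D,Z)\to\CC(D,Z)$. The case of coalgebras is dual.
\end{proof}

\begin{lem}\label{lem:square}
Over a cartesian base, if $F\colon\CC\to\CC$ is weakly contractive, then $F^2$ has a coherent witness.
\end{lem}

\begin{proof}
Let $G$ be a witness for $F$. The maps $F_{FX,FY}\circ G_{X,Y}$ form a witness for $F^2$, and we show that it is coherent. We omit the subscripts on $F$ and $G$, and $(-)^\sharp$ refers to $G$.

Let $U=W_\alpha$. Since $\later\later U$ is subterminal, $\nxt_{\later U}=\later\nxt_U$. Hence every morphism $a$ from $\later U$ to a hom-object satisfies
\[
F\circ a=G\circ\later a\circ\nxt_{\later U}=G\circ\later(a\circ\nxt_U).
\]
So $F\circ a$ depends only on $a\circ\nxt_U$. For $x\colon U\to\CC(X,Y)$, the two sides of~\eqref{eq:coherent} have the same composite with $\nxt_U$, by~\eqref{eq:sharp} and the functoriality of $F$. Therefore
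\[
F\circ(v\cdot x\cdot u)^\sharp=F\circ(Fv\cdot x^\sharp\cdot Fu)=F^2v\cdot(F\circ x^\sharp)\cdot F^2u,
\]
which is~\eqref{eq:coherent} for the witness $F\circ G$.
\end{proof}

\section{A general existence theorem}

In this section the base is arbitrary unless we say otherwise.

\begin{defi}
A \emph{point at infinity of rank $\kappa$} is a morphism $\infty\colon1\to W_\kappa$ such that $i_{\kappa,\kappa+1}\circ\infty=\nxt\circ\infty$.
\end{defi}

Let $\CC$ have limits of chains and let $F$ be an enriched endofunctor. The \emph{final chain} of $F$ has objects $X_\alpha$ and connecting maps $\pi_{\beta,\alpha}\colon X_\beta\to X_\alpha$ for $\alpha\le\beta$. Here $X_0$ is terminal, $X_{\alpha+1}=FX_\alpha$, $\pi_{\beta+1,\alpha+1}=F\pi_{\beta,\alpha}$, and $(\pi_{\lambda,\alpha})_{\alpha<\lambda}$ is a limit cone for each limit ordinal $\lambda$. Each $X_\alpha$ carries the algebra structure $p_\alpha=\pi_{\alpha+1,\alpha}$. The connecting maps are homomorphisms, because
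\[
\pi_{\beta,\alpha}\circ p_\beta=\pi_{\beta+1,\alpha}=p_\alpha\circ F\pi_{\beta,\alpha}.
\]
The chain \emph{converges at $\alpha$} if $p_\alpha$ is invertible. In that case $p_\alpha^{-1}$ is a final coalgebra, by the dual of Ad\'amek's theorem~\cite{Adamek}.

\begin{thm}\label{thm:general}
Let $\E$ be a base with a point at infinity of rank $\kappa$, let $\CC$ be an $\E$-enriched category with limits of chains, and let $F\colon\CC\to\CC$ have a coherent witness. Then the final chain of $F$ converges at $\kappa\cdot\omega$. The resulting fixed point is both an initial algebra and a final coalgebra, and it is a retract of $X_\kappa$. The dual statement holds if $\CC$ has colimits of chains.
\end{thm}

We prove two lemmas first, under the hypotheses of the theorem.

\begin{lem}\label{lem:phi}
For each algebra $z\colon FZ\to Z$ there are morphisms $\varphi^z_\alpha\colon W_\alpha\to\CC(X_\alpha,Z)$ such that
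\begin{enumerate}
\item[(a)] $\varphi^z_{\alpha+1}=z\cdot(\varphi^z_\alpha)^\sharp$;
\item[(b)] $\varphi^z_\beta\circ i_{\alpha,\beta}=\varphi^z_\alpha\cdot\pi_{\beta,\alpha}$ for $\alpha\le\beta$;
\item[(c)] $v\cdot\varphi^z_\alpha=\varphi^{z'}_\alpha$ for every homomorphism $v$ from $z$ to $z'$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $z$. We define $\varphi_\beta$ by recursion, verifying (b) for all $\alpha<\beta$ as we go; the case $\alpha=\beta$ is trivial. There is only one choice of $\varphi_0$. At a limit $\beta$, the instances of (b) already proved show that the maps $\varphi_\alpha\cdot\pi_{\beta,\alpha}$, for $\alpha<\beta$, form a cocone. Let $\varphi_\beta$ be the induced map. Then (b) holds by definition.

Define $\varphi_{\beta+1}$ by (a). We prove (b) for the pair $(\alpha,\beta+1)$ by induction on $\alpha\le\beta$. For $\alpha=0$ the domain is initial. For $\alpha=\gamma+1$, equations~\eqref{eq:sharp} and~\eqref{eq:coherent} give
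\begin{align*}
\varphi_{\beta+1}\circ i_{\gamma+1,\beta+1}
&=z\cdot(\varphi_\beta\circ i_{\gamma,\beta})^\sharp
=z\cdot(\varphi_\gamma\cdot\pi_{\beta,\gamma})^\sharp\\
&=z\cdot\varphi_\gamma^\sharp\cdot F\pi_{\beta,\gamma}
=\varphi_{\gamma+1}\cdot\pi_{\beta+1,\gamma+1}.
\end{align*}
For $\alpha$ a limit, the composite of either side with $i_{\gamma,\alpha}$ is $\varphi_\gamma\cdot\pi_{\beta+1,\gamma}$, for every $\gamma<\alpha$. So the two sides agree.

We prove (c) by induction on $\alpha$. The zero case is trivial, and the limit case follows from (b). At a successor,
\[
v\cdot\varphi^z_{\alpha+1}=(z'\circ Fv)\cdot(\varphi^z_\alpha)^\sharp=z'\cdot(v\cdot\varphi^z_\alpha)^\sharp=\varphi^{z'}_{\alpha+1}.\qedhere
\]
\end{proof}

Let $h^z\colon X_\kappa\to Z$ be the morphism named by $\varphi^z_\kappa\circ\infty$. Write $h_\beta\colon X_\kappa\to X_\beta$ for $h^{p_\beta}$.

\begin{lem}\label{lem:h}\leavevmode
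\begin{enumerate}
\item Each $h^z$ is a homomorphism from $p_\kappa$ to $z$.
\item If $v$ is a homomorphism from $z$ to $z'$, then $v\circ h^z=h^{z'}$.
\item For every ordinal $\beta$, we have $h_\beta\circ\pi_{\kappa+\beta,\kappa}=\pi_{\kappa+\beta,\beta}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use in turn (b), the equation for $\infty$, (a) and~\eqref{eq:sharp}:
\begin{align*}
\name{h^z\circ p_\kappa}
&=\varphi^z_{\kappa+1}\circ i_{\kappa,\kappa+1}\circ\infty
=\varphi^z_{\kappa+1}\circ\nxt\circ\infty\\
&=z\cdot\bigl((\varphi^z_\kappa)^\sharp\circ\nxt\circ\infty\bigr)
=\name{z\circ Fh^z}.
\end{align*}
Item (2) follows from (c). In particular $\pi_{\beta,\alpha}\circ h_\beta=h_\alpha$.

We prove (3) by induction. For $\beta=0$ the codomain is terminal. At a successor, (1) and the equation $p_{\beta+1}=Fp_\beta$ give
\begin{align*}
h_{\beta+1}\circ\pi_{\kappa+\beta+1,\kappa}
&=h_{\beta+1}\circ p_\kappa\circ F\pi_{\kappa+\beta,\kappa}
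=F(p_\beta\circ h_{\beta+1}\circ\pi_{\kappa+\beta,\kappa})\\
&=F(h_\beta\circ\pi_{\kappa+\beta,\kappa})
=\pi_{\kappa+\beta+1,\beta+1}.
\end{align*}
If $\beta$ is a limit, then for every $\alpha<\beta$,
\[
\pi_{\beta,\alpha}\circ h_\beta\circ\pi_{\kappa+\beta,\kappa}
=h_\alpha\circ\pi_{\kappa+\alpha,\kappa}\circ\pi_{\kappa+\beta,\kappa+\alpha}
=\pi_{\kappa+\beta,\alpha}.
\]
The claim follows from the universal property of $X_\beta$ in $\CC_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\mu=\kappa\cdot\omega$, so that $\kappa+\mu=\mu$. By Lemma~\ref{lem:h}(3), $h_\mu\circ\pi_{\mu,\kappa}=\id$. Thus $X_\mu$ is a retract of $X_\kappa$.

For each algebra $z$, the map $h^z\circ\pi_{\mu,\kappa}$ is a homomorphism from $p_\mu$ to $z$. It is the only one, since any such homomorphism $v$ satisfies
\[
v=v\circ h_\mu\circ\pi_{\mu,\kappa}=h^z\circ\pi_{\mu,\kappa}.
\]
So $p_\mu$ is an initial algebra, and it is invertible by Lambek's lemma. Hence the chain converges at $\mu$ and $p_\mu^{-1}$ is a final coalgebra.

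For the dual statement, note that a coherent witness for $F$ is also a coherent witness for $F^\op\colon\CC^\op\to\CC^\op$.
\end{proof}

\begin{cor}\label{cor:accessible}
Let $\E$ be a locally presentable base with guarded fixed points, and let $\later$ be accessible. If an $\E$-enriched category has limits of chains or colimits of chains, then each of its endofunctors that has a coherent witness has a fixed point, unique up to isomorphism.
\end{cor}

\begin{proof}
The functor $\later$ preserves colimits of $\lambda$-chains for some regular cardinal $\lambda$, so $i_{\lambda,\lambda+1}$ is invertible. The guarded fixed point of its inverse is a point at infinity. Apply Theorem~\ref{thm:general} and Lemma~\ref{lem:unique}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:general} does not use uniqueness of guarded fixed points, and it also applies to order-enriched categories. Let $\later$ be lifting on $\omega$-cpos. The top element of $W_\omega=\omega+1$ is a point at infinity. If $\CC$ has pointed hom-cpos and composition is strict in each argument, then a locally continuous functor has a natural witness, given by $G(\bot)=\bot$. For categories with limits of chains we recover the familiar coincidence of initial algebras and final coalgebras~\cite{SP,Freyd}.
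\end{rem}

If the limits are enriched, the chain converges at $\kappa$ itself.

\begin{prop}\label{prop:conical}
In Theorem~\ref{thm:general}, suppose also that $\later1$ is terminal and that the functors $\CC(Z,-)\colon\CC_0\to\E$ preserve limits of chains. Then the final chain converges at $\kappa$.
\end{prop}

\begin{proof}
Write $\varphi_\alpha^\beta$ for $\varphi_\alpha^{p_\beta}$. We show by induction that $\varphi_\alpha^\alpha=\name\id\circ\bang$. The zero case is trivial. At a successor, Lemma~\ref{lem:phi} and coherence give
\[
\varphi_{\alpha+1}^{\alpha+1}=Fp_\alpha\cdot(\varphi_\alpha^{\alpha+1})^\sharp=(\varphi_\alpha^\alpha)^\sharp=\name\id^\sharp\circ\later\bang=\name\id^\sharp\circ\nxt_1\circ\bang=\name\id\circ\bang.
\]
For a limit $\lambda$ and $\beta\le\alpha<\lambda$,
\[
(\pi_{\lambda,\beta}\cdot\varphi_\lambda^\lambda)\circ i_{\alpha,\lambda}
=\varphi_\alpha^\beta\cdot\pi_{\lambda,\alpha}
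=\pi_{\alpha,\beta}\cdot\varphi_\alpha^\alpha\cdot\pi_{\lambda,\alpha}
=\name{\pi_{\lambda,\beta}}\circ\bang.
\]
For fixed $\beta$ these $i_{\alpha,\lambda}$ are jointly epic, and the maps $\CC(X_\lambda,\pi_{\lambda,\beta})$ are jointly monic by hypothesis. This completes the induction. It follows that $h_\kappa=\id$, so the proof of Theorem~\ref{thm:general} applies with $\mu=\kappa$.
\end{proof}

\section{General models of guarded recursive types}

We can now characterise the cartesian bases over which guarded domain equations are solvable.

\begin{thm}\label{thm:char}
For a cartesian base $\E$ the following are equivalent.
\begin{enumerate}
\item $\E$ has a height.
\item If an $\E$-enriched category has limits of chains or colimits of chains, then each of its weakly contractive endofunctors has a fixed point that is both an initial algebra and a final coalgebra.
\item Every complete $\E$-enriched category is contractively complete.
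\end{enumerate}
They imply the following two conditions. If $\E$ has only a set of subterminal objects up to isomorphism, then all five are equivalent.
\begin{enumerate}
\setcounter{enumi}{3}
\item $\E$ has guarded fixed points.
\item $\E$ satisfies L\"ob's rule.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(4). Let $\kappa$ be the height, and identify $W_\kappa$ with $1$. Since $\later1$ is terminal, $i_{\kappa,\kappa+1}=\nxt_1$. Given $f\colon\later X\to X$, let $x_\alpha\colon W_\alpha\to X$ be the canonical cocone on the initial chain, characterised by $x_{\alpha+1}=f\circ\later x_\alpha$. Then
\[
f\circ\nxt\circ x_\kappa=f\circ\later x_\kappa\circ\nxt_1=x_{\kappa+1}\circ i_{\kappa,\kappa+1}=x_\kappa.
\]
If $h$ is any guarded fixed point of $f$, then
\[
h\circ\bang_{W_{\alpha+1}}=f\circ\later h\circ\nxt_1\circ\bang_{W_{\alpha+1}}=f\circ\later(h\circ\bang_{W_\alpha}).
\]
By induction $h\circ\bang_{W_\alpha}=x_\alpha$ for all $\alpha$, so $h=x_\kappa$.

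(1)$\Rightarrow$(2). The unique map $1\to W_\kappa$ is a point at infinity. Let $F$ be weakly contractive. By Lemma~\ref{lem:square} and Theorem~\ref{thm:general}, $F^2$ has a fixed point $D$. Then $FD$ is a fixed point of $F^2$ as well. Since (4) holds, Lemma~\ref{lem:unique} applied to $F^2$ gives $FD\cong D$. The same lemma applied to $F$ gives the universal properties.

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). Define an enriched category $\OO$ whose objects are the ordinals by
\[
\OO(\alpha,\beta)=\begin{cases}1&\text{if }\alpha\ge\beta,\\ W_\alpha&\text{if }\alpha<\beta.\end{cases}
\]
Composition $\OO(\alpha,\beta)\times\OO(\beta,\gamma)\to\OO(\alpha,\gamma)$ needs defining only for $\alpha<\gamma$. If $\alpha<\beta$, it is the first projection. If $\beta\le\alpha$, it is the second projection followed by $i_{\beta,\alpha}$. The axioms hold because the hom-objects are subterminal. For the same reason, the isomorphisms $\later\OO(\alpha,\beta)\cong\OO(\alpha+1,\beta+1)$ make $\alpha\mapsto\alpha+1$ a locally contractive functor.

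Suppose $\E$ has no height. Then no $W_\alpha$ has a global element, so $\OO_0$ is the class of ordinals with the reverse order. This category is complete, with limits given by suprema of ordinals, and the successor functor has no fixed point. So (3) fails.

(4)$\Rightarrow$(5). The guarded fixed point of a map $\later U\to U$ is a global element of $U$.

(5)$\Rightarrow$(1), under the smallness hypothesis. By Lemma~\ref{lem:subterminal} there are $\alpha<\beta$ with $W_\alpha\cong W_\beta$. The composite $\later W_\alpha=W_{\alpha+1}\to W_\beta\cong W_\alpha$ and L\"ob's rule show that $W_\alpha$ is terminal.
\end{proof}

\begin{rem}\label{rem:sharp}
If $\E$ has height $\kappa$, then $\OO_0$ is equivalent to $(\kappa+1)^\op$, and the final chain of the successor functor is $X_\alpha=\alpha$. Its fixed point $\kappa$ is not a retract of $X_\alpha$ for any $\alpha<\kappa$. So, for every cartesian base with a height, the height is the least ordinal that can serve in the retract statement of Theorem~\ref{thm:general}.
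\end{rem}

\subsection{Dependent types}

\begin{thm}\label{thm:topos}
Let $\E$ be a Grothendieck topos or, more generally, a locally cartesian closed category with a terminal object, colimits of chains, and only a set of subterminal objects up to isomorphism. Let $\later\colon\E\to\E$ preserve finite limits, and let $\nxt\colon\id\to\later$ be natural. The following are equivalent.
\begin{enumerate}
\item $\E$ satisfies L\"ob's rule.
\item $\E$ is a model of guarded recursive terms.
\item $\E$ is a model of guarded recursive dependent types.
\end{enumerate}
When they hold, every weakly contractive endofunctor of every slice $\E/I$ has a fixed point, unique up to isomorphism.
\end{thm}

\begin{proof}
Condition (3) implies (2), by taking the slice over $1$. By Theorem~\ref{thm:char}, each of (1) and (2) is equivalent to the existence of a height. Suppose the height is $\kappa$.

The functor $\later_I$ preserves finite limits and satisfies $\later_I\circ I^*\cong I^*\circ\later$, where $I^*\colon\E\to\E/I$ is pullback~\cite[Lemma~6.4 and Proposition~6.5]{BMSS}. The slice is cartesian closed and has colimits of chains, so it is a cartesian base. The functor $I^*$ has a right adjoint and so preserves colimits. By induction, the initial chain of $\later_I$ is therefore $(I^*W_\alpha)_\alpha$. Since $I^*W_\kappa$ is terminal, $\E/I$ has a height. Apply Theorem~\ref{thm:char} to the base $\E/I$. Condition (4) there makes $\E/I$ a model of guarded recursive terms. Condition (2) there, applied to $\E/I$ enriched in itself, gives the fixed points of functors.
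\end{proof}

\subsection{Mixed variance}

For locally contractive functors, contractive completeness already yields solutions of mixed-variance equations with parameters~\cite[Theorem~7.5]{BMSS}. A similar reduction works for weakly contractive functors. It also covers equations in which only the negative occurrences are guarded, a possibility raised in~\cite[Section~9]{BMSS}.

\begin{cor}\label{cor:mixed}
Let $\E$ be a cartesian base with a height, let $\CC$ be an $\E$-enriched category with limits of chains or colimits of chains, and let $F\colon\CC^\op\times\CC\to\CC$ be enriched. Suppose that each $F(-,Y)$ is weakly contractive.
\begin{enumerate}
\item If each $F(X,-)$ is weakly contractive, then there is an object $D$ with $F(D,D)\cong D$, unique up to isomorphism.
\item If $\CC=\E$ and each $F(X,-)$ has an initial algebra, then there is an object $D$ that carries an initial algebra for $F(D,-)$, unique up to isomorphism. In particular $F(D,D)\cong D$.
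\end{enumerate}
\end{cor}

\begin{proof}
In both cases $F(X,-)$ has an initial algebra $t_X\colon F(X,TX)\to TX$. We claim that it is initial with parameters: for every $a\colon P\to\CC(F(X,Z),Z)$ there is exactly one $h\colon P\to\CC(TX,Z)$ such that
\[
h(q)\circ t_X=a(q)\circ F(X,h(q))
\]
holds in the internal language, for $q$ in $P$.

In case (1), put $H=\CC(TX,Z)$. The equation says that $h$ is a fixed point of an endomorphism of $H^P$ that factors through $\nxt^P\colon H^P\to(\later H)^P$. This map factors through $\nxt_{H^P}$, by way of the transpose of $\later(H^P)\times P\to\later(H^P\times P)\to\later H$. So the claim follows from Theorem~\ref{thm:char}(4). In case (2), the map $a$ and the strength of $F(X,-)$ make $Z^P$ an algebra, and the solutions $h$ are the transposes of the homomorphisms $TX\to Z^P$.

Taking $a$ to be the identity gives a morphism $\mathit{fold}\colon\CC(F(X,Z),Z)\to\CC(TX,Z)$. For $f$ in $\CC(X',X)$ put
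\[
Tf=\mathit{fold}\bigl(t_{X'}\circ F(f,TX')\bigr).
\]
Then $Tf$ is the unique $h$ with $h\circ t_X=t_{X'}\circ F(f,h)$. By uniqueness, $T$ preserves identities and composition, so it is an enriched functor $\CC^\op\to\CC$. Its action on $\CC(X',X)$ factors through that of $F(-,TX')$, so it is weakly contractive.

By Theorem~\ref{thm:char} and Lemma~\ref{lem:unique}, the covariant functor $T^2$ has a unique fixed point $D$. As $TD$ is another, $TD\cong D$. Any object isomorphic to its image under $T$ is a fixed point of $T^2$, and so is isomorphic to $D$. This proves (2). It also proves (1), since in that case $F(X,X)\cong X$ iff $TX\cong X$, by Lemma~\ref{lem:unique}.
\end{proof}

The hypothesis on initial algebras in (2) cannot be omitted. By Cantor's theorem, the functor $F(X,Y)=\Omega^{\Omega^Y}$ has no fixed point in a nondegenerate topos.

\section{A class of sheaf models}

Let $A$ be any complete Heyting algebra. We identify the subterminal objects of $\Sh(A)$ with the elements of $A$, and write $\mathbf a$ for the associated sheaf functor. By Theorem~\ref{thm:topos}, whether a left exact pointed endofunctor of $\Sh(A)$ gives a model depends only on its action on $A$.

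\begin{thm}\label{thm:frames}
A map $d\colon A\to A$ is the action of $\later$ on subterminal objects, for some model of guarded recursive dependent types on $\Sh(A)$, if and only if $d$ preserves binary meets, $a\le d(a)$ for all $a$, and $\top$ is the only fixed point of $d$.
\end{thm}

\begin{proof}
The three conditions are necessary by left exactness, the existence of $\nxt$, and L\"ob's rule, respectively.

For the converse we use a variant of Grothendieck's plus construction. Put
\[
D_a=\{b\in A\mid b\le a\le d(b)\}.
\]
This set contains $a$ and is closed under binary meets. If $a'\le a$, then $b\mapsto b\wedge a'$ maps $D_a$ into $D_{a'}$, since $d(b\wedge a')=d(b)\wedge d(a')\ge a'$. For a sheaf $X$ we can therefore define a presheaf
\[
LX(a)=\operatorname*{colim}_{b\in D_a^\op}X(b),
\]
in which the class of $x\in X(b)$ restricts to the class of $x|_{b\wedge a'}$. The colimits are filtered, so $L$ preserves finite limits. The coprojections at $b=a$ form a natural map $X\to LX$. Hence $\later=\mathbf aL$ is a left exact pointed endofunctor.

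For a subterminal $u$, the set $Lu(a)$ is inhabited iff some $b\in D_a$ lies below $u$. This implies $a\le d(u)$. Conversely, if $a\le d(u)$, we can take $b=a\wedge u$. Thus $\later u=d(u)$. So L\"ob's rule holds, and Theorem~\ref{thm:topos} applies.
\end{proof}

We can also say exactly when the construction used in~\cite{BMSS} gives a model.

\begin{cor}\label{cor:pred}
Let $p\colon A\to A$ be monotone with $p(a)\le a$ for all $a$. Put $\later X=\mathbf a(X\circ p)$, with $\nxt$ induced by restriction. Then $\Sh(A)$ is a model of guarded recursive dependent types if and only if for every $u\ne\top$ there is an $a\not\le u$ with $p(a)\le u$.
\end{cor}

\begin{proof}
The functor $\later$ preserves finite limits, and $\later u=\bigvee\{a\mid p(a)\le u\}$. So the stated condition is L\"ob's rule.
\end{proof}

\begin{exa}
Let $K$ be a well-founded basis of $A$, that is, a well-founded subset such that every element of $A$ is a join of elements of $K$. Let $p(a)=\bigvee\{k\in K\mid k<a\}$. If $u\ne\top$, then a minimal $k\in K$ with $k\not\le u$ satisfies $p(k)\le u$. Thus Corollary~\ref{cor:pred} and Theorem~\ref{thm:char} give Theorems~8.5 and~8.6 of~\cite{BMSS}, extended to weakly contractive functors.
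\end{exa}

\begin{exa}
Let $A$ be the real interval $[0,\infty]$ and let $p(t)=\max(t-1,0)$. This describes continuous time with a unit delay. Any basis of $A$ meets every nonempty open interval, so no basis is well-founded. Nevertheless $\later u=u+1$, so $\Sh(A)$ is a model of guarded recursive dependent types. Its height is $\omega$.
\end{exa}

\section{Counterexamples}\label{sec:counter}

The first two examples show that neither the colimits nor the smallness hypothesis can be omitted when passing from terms to types. In both, $\mathcal P$ is the covariant powerset functor, applied at each stage of a presheaf. An endofunctor of $\Set$ applied stagewise is enriched, so its composite with $\later$ is locally contractive~\cite[Lemma~7.3]{BMSS}.

\begin{exa}[An elementary topos]
Let $\E$ be the full subcategory of $\Tr$ on the objects $X$ with $\sup_n|X(n)|<\beth_\omega$. It contains $\Omega$ and the natural numbers object $N$, and it is closed under finite limits, exponentials and $\later$. So it is an elementary topos and a model of guarded recursive terms, and it has countably many subterminal objects. The locally contractive functor $FX=N+\mathcal P(\later X)$ restricts to $\E$. A fixed point satisfies $|X(0)|\ge\aleph_0$ and $|X(n+1)|\ge2^{|X(n)|}$, so it does not belong to $\E$. Simpson~\cite{Sim} observed the corresponding limitation of elementary toposes in synthetic domain theory.
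\end{exa}

\begin{exa}[A proper class of truth values]
Let $\E$ consist of the presheaves on the class of all ordinals that are eventually constant, meaning that all restriction maps above some stage are bijections. This category is locally small. It has small limits and colimits, computed stagewise. It is cartesian closed: $Y^X(\alpha)$ is the set of natural transformations between the restrictions of $X$ and $Y$ to the stages $\le\alpha$, and this is eventually constant.

The formula of Example~\ref{ex:ordinal} defines a left exact $\later$ on $\E$. A map $f\colon\later X\to X$ has the unique guarded fixed point given by $x_\alpha=f_\alpha((x_\beta)_{\beta<\alpha})$. However, a fixed point of $\mathcal P\circ\later$ would satisfy $X(\alpha+1)\cong\mathcal P(X(\alpha))$ for all $\alpha$, and so would not be eventually constant.
\end{exa}

The last example shows that Proposition~\ref{prop:conical} needs its hypothesis on limits.

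\begin{exa}[Ordinary limits]\label{ex:limits}
Let $\E$ be the category of presheaves on $\omega+1$, which has height $\omega+1$. We construct a locally contractive functor on a complete $\E$-enriched category whose final chain does not converge at any $\omega+n$.

For a topological space $T$, let $Q(T)$ consist of a point $*$ together with the continuous maps $\mathbb N\cup\{\infty\}\to T$ that are not constant near $\infty$. Here the domain is the one-point compactification of $\mathbb N$. Then $Q\colon\Top\to\Set$ is a functor by composition, where a composite that is constant near $\infty$ is replaced by $*$. It sends discrete spaces to $1$, and Cantor space $2^\omega$ to an infinite set.

Let $\BB=\Tr\times\Top$, a complete category. Define $V\colon\BB\to\Tr$ and $R\colon\Tr\to\BB$ by
\[
V(Y,T)=Y\times\Delta Q(T),\qquad RY=(Y,\Gamma Y).
\]
Here $\Delta$ forms constant presheaves, and $\Gamma Y$ is the discrete space of global elements of $Y$. Note that $VR\cong\id$. Let $\CC$ have the objects of $\BB$. Let $\CC(b,b')$ be $(Vb')^{Vb}$ at the finite stages and $\BB(b,b')$ at stage $\omega$, with restriction from stage $\omega$ induced by $V$. Then $\CC$ is $\E$-enriched and $\CC_0=\BB$.

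Let $K\colon\Tr\to\Tr$ be the locally contractive functor $KY=2\times\later Y$, and put $F=RKV$. We define a witness for $F$. At the finite stages it is the witness for $K$. At stage $\omega$ it is the action of $RK$,
\[
(\later\CC(b,b'))(\omega)=\Tr(Vb,Vb')\longrightarrow\BB(Fb,Fb').
\]
These maps commute with restriction and preserve identities and composition. Hence they make $F$ an enriched, locally contractive functor.

The final chain has $X_n\cong RK^n1$. Its second components are the discrete spaces $2^n$ with their projections. Thus $X_\omega\cong(\lim_nK^n1,\,2^\omega)$, and $Y=VX_\omega$ is infinite at every stage. For $n\ge1$ we have $X_{\omega+n}\cong RK^nY$. So $VX_{\omega+n}\cong K^nY$ for all $n\ge0$. The set $(K^nY)(m)$ is finite exactly when $m<n$. The objects $X_{\omega+n}$ are therefore pairwise non-isomorphic.

For this base, Theorem~8.21 of~\cite{BMSS} asserts convergence by stage $\omega+1$, so that statement requires an assumption beyond ordinary completeness. A fixed point still exists, as a retract of $X_{\omega+1}$, by Theorem~\ref{thm:general}.
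\end{exa}

\section{Conclusion and Future Work}

Over a cartesian base, the solvability of guarded domain equations in complete enriched categories is decided by the initial chain of the modality. In a Grothendieck topos with a left exact modality, it is therefore enough to check L\"ob's rule on subterminal objects. Guarded recursive terms and guarded recursive dependent types both follow.

Some questions remain when $\later$ does not preserve finite products. We do not know whether Corollary~\ref{cor:accessible} holds without accessibility, or without coherence of the witness. For ordinary limits, the height $\kappa$ of a cartesian base is the optimal stage at which the solution appears as a retract (Remark~\ref{rem:sharp}), but we have not determined the optimal stage of convergence. It is at most $\kappa\cdot\omega$, and it can exceed $\kappa$.

Our proofs use classical ordinals. It would be useful to have a version for indexed functors over an arbitrary base topos, in the setting of~\cite{PS}. The first example of Section~\ref{sec:counter} suggests that such a version will need a form of replacement.

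\end{document}
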